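\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}
\title{Coprime property of the discrete Toda equation\\ from solutions with a single zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanki, Mada and Tokihiro showed that the tau functions of the discrete Toda equation are irreducible and pairwise coprime Laurent polynomials under the semi-infinite, molecule and periodic boundary conditions. From this they deduced the coprime property of the nonlinear equation.
We give a short and self-contained proof of these results.
The key is that a classical explicit solution can be made to vanish at one prescribed lattice site and at no other, so that no iterate divides another one.
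A single induction then treats all system sizes, and gives irreducibility over $\mathbb{C}$ as well as over $\mathbb{Z}$.

\texttt{MSC2020: 37K10, 39A36, 13F15}

\texttt{Keywords: discrete Toda equation, Laurent property, co-primeness}
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec1}
The integrability of a differential equation is often detected through the singularities of its solutions.
For difference equations this role is played by the singularity confinement test \cite{SC}, which asks whether a singularity disappears after finitely many steps.
A lattice equation has too many singularity patterns to inspect one at a time.
The `co-primeness' introduced in \cite{KdV,KMMT} replaces this inspection by one algebraic statement: iterates which are far enough apart share no factor, except for monomials in the initial variables.

M. Kanki, J. Mada and T. Tokihiro \cite{KMT} proved co-primeness for the discrete Toda equation with semi-infinite, molecule and periodic boundaries.
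They use a separate argument for each boundary.
In the two finite cases the iterates up to time $t=6$ are examined individually. The molecule case is further divided into sizes $N=1$, $N=2$ and $N\ge 3$, and the periodic case needs the positivity of a quartic in two integer variables.
Later work treats generalized Toda equations on the infinite lattice \cite{KKMT,KMaT}, and the dependence on the domain of initial values \cite{Mase}.
Such results do not pass automatically to finite systems, because a reduction can destroy irreducibility and co-primeness \cite[section 2]{Mase}.
The molecule equation is also a form of the $Q$-system of type $A$, which comes from a cluster algebra \cite{Kedem}. General irreducibility theorems are known in that setting \cite{GLS,CKQ}, and they rest on the Laurent phenomenon and the structure theory of cluster algebras.

In this paper we reprove the theorems of \cite{KMT} using only unique factorization and two classical determinant identities.
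Most of the labor in \cite{KMT} goes into showing that certain iterates do not divide certain others.
We settle all such questions at once, with one explicit solution for each finite boundary condition (lemmas \ref{solution} and \ref{nodivide}).
To our knowledge this use of explicit solutions is new.
The other ingredients are known, and we prove them where they are needed.
The solutions themselves are Hirota's one-soliton solution \cite{Hirota} and the Hankel determinant solution (see e.g.\ \cite{KT}).
Refuting a particular divisibility by substituting numbers is a standard device \cite{KMT,KMaT,Mase}.
Deriving the Laurent property from the co-primeness of nearby terms goes back to Hickerson (see \cite{Gale,FZ}).
The comparison of two localized rings comes from \cite{KMMT}, and we use it in the form found in \cite{KMaT}.
Formula \eqref{forward}, the cancellation of its poles, and the passage to the nonlinear equation follow \cite{KMT}.

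The system under study is
\begin{equation} \label{dtodaIV}
I_n^{t+1}=I_n^t+V_n^t-V_{n-1}^{t+1},\qquad
V_n^{t+1}=\frac{I_{n+1}^tV_n^t}{I_n^{t+1}},
\end{equation}
with $V_0^t=0$ (semi-infinite), with $V_0^t=V_{N+1}^t=0$ (molecule), or with $I_{n+N}^t=I_n^t$ and $V_{n+N}^t=V_n^t$ (periodic).
We write its bilinear form as
\begin{equation} \label{dtoda}
\tau_n^{t+1}\tau_n^{t-1}=\tau_{n-1}^{t+1}\tau_{n+1}^{t-1}+\gamma\,(\tau_n^t)^2\qquad (t\ge 1),
\end{equation}
and put $x_n:=\tau_n^0$, $y_n:=\tau_n^1$, $z_n:=\tau_n^2$.
The three boundary conditions take the following form.
\begin{itemize}
\item[(S)] $\gamma=1$, $\tau_{-1}^t=0$, $\tau_0^t=1$, and \eqref{dtoda} holds for $n\ge 0$.
The initial variables are $x_n,y_n$ $(n\ge 1)$.
\item[(M)] $\gamma=1$, $\tau_{-1}^t=\tau_{N+2}^t=0$, $\tau_0^t=1$, and \eqref{dtoda} holds for $0\le n\le N+1$, where $N\ge 1$.
The initial variables are $x_n,y_n$ $(1\le n\le N+1)$.
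\item[(P)] $\gamma=q-1$ with $q:=\lambda^2/\mu$, $\tau_{n+N}^t=K\lambda^t\mu^n\tau_n^t$, and \eqref{dtoda} holds for $n\in\mathbb{Z}$.
The initial variables are $x_n,y_n$ $(1\le n\le N)$ and $K,\lambda,\mu$.
\end{itemize}
In case (P) our $\tau$ is the function $\tilde{\tau}$ of \cite{KMT}, before the normalization made in section \ref{secIV}.
(The coefficient is printed there as $1-q$. The sign is immaterial, since multiplying $\tau_n^t$ by $(-1)^{t(t-1)/2}$ reverses it.)
We first solve \eqref{dtoda} in both directions of time.

\begin{Lemma} \label{sums}
Consider arrays $\tau_n^t$ in a field which satisfy one of the boundary conditions with $\gamma\neq 0$, and have no zero term other than the prescribed ones.
Then \eqref{dtoda} is equivalent to
\begin{equation} \label{forward}
\tau_n^{t+1}=\tau_{n+1}^{t-1}\sum_{j\in J_n}\frac{(\tau_j^t)^2}{\tau_j^{t-1}\tau_{j+1}^{t-1}},\qquad
J_n=\begin{cases}\{0,\dots,n\} & \mathrm{(S),(M)},\\ \{n+1,\dots,n+N\} & \mathrm{(P)},\end{cases}
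\end{equation}
where for $n=N+1$ in case {\rm (M)} the formula is replaced by $\tau_{N+1}^{t+1}=(\tau_{N+1}^t)^2/\tau_{N+1}^{t-1}$.
In cases {\rm (M)} and {\rm (P)} respectively, \eqref{dtoda} also implies
\begin{equation} \label{backward}
\tau_n^{t-1}=\tau_{n-1}^{t+1}\sum_{j=n}^{N+1}\frac{(\tau_j^t)^2}{\tau_{j-1}^{t+1}\tau_j^{t+1}},\qquad
\tau_n^{t-1}=q\,\tau_{n-1}^{t+1}\sum_{j=n}^{n+N-1}\frac{(\tau_j^t)^2}{\tau_{j-1}^{t+1}\tau_j^{t+1}}.
\end{equation}
\end{Lemma}
\textbf{Proof}\;\;
Let $\xi_j$ and $\xi_j'$ be the summands in \eqref{forward} and \eqref{backward}, and put $\eta_n=\tau_n^{t+1}/\tau_{n+1}^{t-1}$ and $\eta_n'=\tau_n^{t-1}/\tau_{n-1}^{t+1}$.
Equation \eqref{dtoda} can be written in either of the forms
\[
\eta_n-\eta_{n-1}=\gamma\xi_n,\qquad \eta_n'-\eta_{n+1}'=\gamma\xi_n'.
\]
In cases (S) and (M) we sum the first form starting from $\eta_{-1}=0$, and in case (M) we sum the second starting from $\eta'_{N+2}=0$.
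In case (P) we sum over one period and use $\eta_{n+N}=q\eta_n$ and $\eta_{n+N}'=\eta_n'/q$.
Conversely, \eqref{forward} gives back the first form, where in case (P) we use $\xi_{j+N}=q\xi_j$.
\qed

Formula \eqref{forward} contains no subtraction, and in case (P) it propagates the boundary condition because $\xi_{j+N}=q\xi_j$.
Hence the initial variables determine a unique solution in non-zero rational functions. From now on $\tau_n^t$ denotes this solution.

\begin{Proposition} \label{prop1}
The functions
\begin{equation} \label{tauIV}
I_n^t=\frac{\tau_{n-1}^t\tau_n^{t+1}}{\tau_n^t\tau_{n-1}^{t+1}},\qquad
V_n^t=\frac{\tau_{n+1}^t\tau_{n-1}^{t+1}}{\tau_n^t\tau_n^{t+1}}
\end{equation}
solve \eqref{dtodaIV} with the corresponding boundary condition.
In the periodic case they give, at each step, the only evolution other than the trivial shift $I_n^{t+1}=V_n^t$, $V_n^{t+1}=I_{n+1}^t$.
\end{Proposition}
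\textbf{Proof}\;\;
The boundary conditions and the second equation of \eqref{dtodaIV} are checked by substitution.
The first equation follows from \eqref{dtoda} at $(n,t+1)$ and $(n-1,t+1)$:
\[
I_n^{t+1}-V_n^t=\gamma\,\frac{\tau_{n-1}^{t+1}\tau_n^{t+1}}{\tau_{n-1}^{t+2}\tau_n^t}=I_n^t-V_{n-1}^{t+1}.
\]
For any periodic evolution from time $t$, the differences $\Delta_n=I_n^{t+1}-V_n^t$ satisfy $\Delta_{n+1}=I_{n+1}^t\Delta_n/(\Delta_n+V_n^t)$.
If one of them vanishes, then all do, and we have the trivial shift.
Otherwise $I_{n+1}^t/\Delta_{n+1}=1+V_n^t/\Delta_n$.
This linear recurrence for $1/\Delta_n$ has only one periodic solution, since $\prod_{n=1}^N(V_n^t/I_n^t)=1/q\neq 1$.
\qed

Let $\Bbbk$ be $\mathbb{Z}$ or $\mathbb{C}$, and let $R$ be the ring of Laurent polynomials over $\Bbbk$ in the initial variables.

\begin{Definition}
Two Laurent polynomials are `co-prime' if all their common divisors are units.
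Two non-zero rational functions, written as reduced fractions $F_1/F_2$ and $G_1/G_2$ of Laurent polynomials over $\mathbb{C}$, are `co-prime' if each $F_i$ is co-prime with each $G_j$.
\end{Definition}

\begin{Definition}
A site $(n,t)$ is `interior' if $t\ge 2$ and $1\le n\le N$, where $N=\infty$ in case {\rm (S)}.
An `interior term' is the term $\tau_n^t$ at such a site.
\end{Definition}
Every other non-zero term is either a monomial or, in case (P), a monomial times an interior term.
Monomials are units of $R$. They are counted as irreducible in \cite{KMT}, and there is nothing to prove about them. Here `irreducible' excludes units.

We use the following textbook facts.
The ring $R$ is a unique factorization domain, so its irreducible elements are prime.
Irreducibility and co-primeness are unaffected when further Laurent variables are adjoined.
For $0\neq s\in R$, a prime of $R$ becomes a unit in $R[1/s]$ if it divides $s$. The other primes stay prime, and co-prime ones stay co-prime.

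%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Co-prime property under the three boundary conditions}
\label{sec2}
\subsection{Molecule and periodic boundaries}
In case (P) with $N=1$, the sum in \eqref{forward} has one summand, so every term is a monomial.
We therefore assume $N\ge 2$ in case (P).

\begin{Theorem} \label{thmfinite}
In cases {\rm (M)} and {\rm (P)}, every $\tau_n^t$ belongs to $R$.
The interior terms are irreducible and pairwise co-prime, and none of them divides $\gamma$.
\end{Theorem}
We prepare two lemmas. The first one provides the explicit solutions.

\begin{Lemma} \label{solution}
In each of the cases {\rm (M)} and {\rm (P)}, equation \eqref{dtoda} has a solution $u_n^t\in\mathbb{C}[w]$ with the following properties.
For $1\le n\le N$ and $t\ge 0$ the polynomials $u_n^t$ have degree one, and their roots $w_n^t$ are non-zero and pairwise distinct.
In case {\rm (M)} each $u_{N+1}^t$ is a non-zero constant times $w$.
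In case {\rm (P)} the parameters $K,\lambda,\mu,\gamma$ take non-zero complex values.
\end{Lemma}
\textbf{Proof of lemma \ref{solution}}
\paragraph{The periodic case:}
Put $\omega=\exp(2\pi\sqrt{-1}/N)$ and $\rho=\omega/(2-\omega)^2$. Since $\omega\neq 1$, we have $0<|\rho|<1$.
The function $g_n^t=w-\omega^n2^t$ satisfies
\[
g_n^{t+1}g_n^{t-1}-(g_n^t)^2=-w\,\omega^n2^{t-1}=\rho\left\{g_{n-1}^{t+1}g_{n+1}^{t-1}-(g_n^t)^2\right\},
\]
that is, $g_n^{t+1}g_n^{t-1}=\rho\, g_{n-1}^{t+1}g_{n+1}^{t-1}+(1-\rho)(g_n^t)^2$. Therefore
\[
u_n^t=\rho^{n(n-1)/2}\left(\frac{\rho^{-N}-1}{1-\rho}\right)^{t(t-1)/2}(w-\omega^n2^t)
\]
solves \eqref{dtoda} and (P) with $K=\rho^{N(N-1)/2}$, $\lambda=1$, $\mu=\rho^N$ and $\gamma=\rho^{-N}-1\neq 0$.
The root $w_n^t=\omega^n2^t$ determines $t$ by its modulus, and $n$ modulo $N$ by its argument.

\paragraph{The molecule case:}
Put $(m_0,\zeta_0)=(w,\pi)$ and $(m_l,\zeta_l)=(1,l)$ for $1\le l\le N$, and define
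\[
f_t=\sum_{l=0}^N m_l\zeta_l^t,\qquad u_n^t=\det(f_{t+i+j})_{0\le i,j<n},\qquad u_0^t=1,\qquad u_{-1}^t=0.
\]
The Desnanot--Jacobi identity for the matrix $(f_{t-1+i+j})_{0\le i,j\le n}$ reads
$u_{n+1}^{t-1}u_{n-1}^{t+1}=u_n^{t+1}u_n^{t-1}-(u_n^t)^2$, which is \eqref{dtoda}.
We have $(f_{t+i+j})=W\,\mathrm{diag}(m_l\zeta_l^t)\,W^{\mathsf{T}}$, where $W=(\zeta_l^i)$ is the $n\times(N+1)$ Vandermonde matrix.
The Cauchy--Binet formula thus gives
\[
u_n^t=\sum_{\substack{L\subset\{0,\dots,N\}\\ |L|=n}}\ \prod_{l\in L}m_l\zeta_l^t\prod_{\substack{k,l\in L\\ k<l}}(\zeta_k-\zeta_l)^2 .
\]
Hence $u_{N+2}^t=0$, and $u_{N+1}^t$ is a non-zero constant times $w$.
For $1\le n\le N$ we separate the sets $L$ according to whether they contain $0$, and obtain
\[
u_n^t=A_n^t+w\,\pi^tP_n^t(\pi).
\]
Here $A_n^t$ is a positive integer, and $P_n^t(X)$ is a combination, with positive integer coefficients, of the products $\prod_{l\in L'}(X-l)^2$ over the $(n-1)$-element subsets $L'\subset\{1,\dots,N\}$.
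So $-1/w_n^t$ is the value at $\pi$ of the polynomial $X^tP_n^t(X)/A_n^t\in\mathbb{Q}[X]$, whose lowest and highest terms have degrees $t$ and $t+2n-2$.
These polynomials are non-zero and pairwise distinct. Since $\pi$ is transcendental, so are their values.
\qed

\begin{Lemma} \label{nodivide}
Suppose that an interior term $\tau_n^t$ belongs to $R$.
Then it does not divide $\gamma$, and in particular it is not a unit.
Nor does it divide a term $\tau_m^s\in R$ at any other interior site.
\end{Lemma}
\textbf{Proof of lemma \ref{nodivide}}\;\;
Substituting the initial data of $u$ defines a $\Bbbk$-algebra homomorphism $\phi:R\to\mathbb{C}(w)$. It extends to all fractions whose denominators are not sent to $0$.
Both $\tau$ and $u$ obey \eqref{forward}, and no denominator there vanishes identically for $u$. By induction on time, $\phi(\tau_m^s)=u_m^s$ for all $m,s$.

Since $t\ge 2$, lemma \ref{solution} shows that the images of the initial variables have neither a zero nor a pole at $w=w_n^t$.
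Thus $F\mapsto\phi(F)|_{w=w_n^t}$ is a ring homomorphism $R\to\mathbb{C}$.
It sends $\tau_n^t$ to zero, and sends $\gamma$ and $\tau_m^s$ to non-zero numbers.
\qed

\noindent\textbf{Proof of theorem \ref{thmfinite}}\;\;
We show by induction on $t$ that each interior term $\tau_n^t$ lies in $R$ and is irreducible.
By lemma \ref{nodivide}, the terms for which this is known are automatically co-prime with each other and with $\gamma$.

\paragraph{The case of $\boldsymbol{t=2}$:}
By \eqref{forward}, $z_n/x_{n+1}$ is the sum of at least two monomials $\xi_j=y_j^2/(x_jx_{j+1})$, so $z_n\in R$.
In case (M), the variable $X=x_{n+1}$ occurs only in $\xi_n$.
In case (P) the sum equals $q\sum_{j=1}^n\xi_j+\sum_{j=n+1}^N\xi_j$, and the variable $X=K$ occurs only in $\xi_N$, through $x_{N+1}=K\mu x_1$.
In both cases
\[
z_n/x_{n+1}=B+UX^{-1},
\]
where $B\neq 0$, $U$ is a monomial, and neither contains $X$.
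In any factorization of this element, one factor is free of $X$ up to a power of $X$. That factor divides $U$, and so it is a unit.
Hence $z_n$ is irreducible.

\paragraph{Laurent property for $\boldsymbol{t\ge 3}$:}
For $t=3$ the denominators in \eqref{forward} are units.
For $t\ge 4$, denote the terms at times $t-4,\dots,t$ by $a_j,b_j,c_j,d_j,e_j$, so that
\[
e_n=c_{n+1}\sum_{j\in J_n}\frac{d_j^2}{c_jc_{j+1}}.
\]
Let $p$ be a prime of $R$ dividing one of these denominators. It suffices to write $e_n$ with a denominator not divisible by $p$.

The $c_j$ which occur form the string $c_0=1,c_1,\dots,c_{n+1}$ in case (M), and $c_{n+1},\dots,c_{n+N+1}$ in case (P).
Each of them is a unit or a prime. They are pairwise co-prime, except for the two ends in case (P), which agree up to a unit and are not adjacent.
In particular $p^2$ divides no denominator.
If $p$ divides $c_{n+1}$, it is therefore cancelled by the factor in front of the sum.

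Otherwise $p$ is, up to a unit, a term $c_m$ strictly inside the string. It then occurs only in the two summands
\[
\frac{d_{m-1}^2}{c_{m-1}c_m}+\frac{d_m^2}{c_mc_{m+1}}=\frac{E}{c_{m-1}c_mc_{m+1}},\qquad E:=c_{m+1}d_{m-1}^2+c_{m-1}d_m^2 .
\]
Modulo $c_m$, equation \eqref{dtoda} at $(m,t-2)$, $(m,t-3)$ and $(m+1,t-3)$ gives
\[
b_md_m\equiv b_{m+1}d_{m-1},\qquad \gamma b_m^2\equiv -a_{m+1}c_{m-1},\qquad \gamma b_{m+1}^2\equiv a_{m+1}c_{m+1}.
\]
Therefore
\[
\gamma b_m^2E\equiv d_{m-1}^2\left(c_{m+1}\,\gamma b_m^2+c_{m-1}\,\gamma b_{m+1}^2\right)\equiv 0 .
\]
The prime $c_m$ divides neither $\gamma$ nor $b_m$, so it divides $E$. Thus $e_n\in R$.

\paragraph{Irreducibility for $\boldsymbol{t\ge 3}$:}
The shifted array $(\tau_j^{s+1})_{s\ge 0}$ solves the same problem as $\tau$, with initial data $y_j,z_j$, and with parameters $K\lambda,\lambda,\mu$ in case (P).
Let $R'$ be the $\Bbbk$-algebra generated by these data and their inverses.
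By \eqref{backward}, every $x_j$ lies in $R'$.
So the new data generate the fraction field of $R$. They are as many as the initial variables, and hence are algebraically independent.
Replacing the old data by the new ones is therefore an isomorphism $R\to R'$, and it sends $\tau_n^{t-1}$ to $\tau_n^t$.
By the induction hypothesis, $\tau_n^t$ is prime in $R'$.

Let $x$ and $z$ be the products of the $x_j$ and of the $z_j$, taken over the indices of the initial variables.
Since $z_j\in R$ and $x_j\in R'$, we have
\[
R[1/z]=R'[1/x],
\]
both sides being the ring generated by $R$ and $R'$.
The right hand side shows that $\tau_n^t$ is a prime or a unit in this ring.
Now factor $\tau_n^t$ into primes of $R$.
The prime factors of $z$ are $z_1,\dots,z_N$, and by lemma \ref{nodivide} none of them divides $\tau_n^t$.
So every prime factor of $\tau_n^t$ stays prime in $R[1/z]$, and there is at most one such factor, counted with multiplicity.
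As $\tau_n^t$ is not a unit of $R$, it is irreducible.
\qed

\subsection{Semi-infinite boundary}
\begin{Theorem} \label{thmsemiinf}
In case {\rm (S)}, every $\tau_n^t$ belongs to $R$, and the interior terms are irreducible and pairwise co-prime.
\end{Theorem}
\textbf{Proof}\;\;
Equation \eqref{dtoda} expresses each interior term through terms with a smaller value of $n+t$.
By induction, the terms with $n+t\le N$ are the same as those of the molecule of size $N$.
Given two sites, we take $N$ large and apply theorem \ref{thmfinite}. Adjoining the remaining variables affects neither irreducibility nor co-primeness.
\qed

\subsection{Nonlinear form} \label{secIV}
To use $I_n^0,V_n^0$ as independent variables we normalize the tau function. In all three cases put
\[
\hat{\tau}_n^t:=\frac{\tau_n^t}{x_0\,(x_1/x_0)^n\,(y_0/x_0)^t}.
\]
This function solves \eqref{dtoda} with the same boundary condition, except that in case (P) the constant $K$ becomes $\hat{K}=K(x_0/x_1)^N$.
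It gives the same $I_n^t$ and $V_n^t$, and it satisfies $\hat{\tau}_0^0=\hat{\tau}_1^0=\hat{\tau}_0^1=1$.
Let $\hat{R}$ be the ring of Laurent polynomials over $\Bbbk$ in its remaining initial data.
These are $\hat{\tau}_n^0$ $(n\ge 2)$ and $\hat{\tau}_n^1$ $(n\ge 1)$, where $n\le N+1$ in case (M) and $n\le N-1$ in case (P), together with $\hat{K},\lambda,\mu$ in case (P).

\begin{Proposition} \label{normalized}
Theorems \ref{thmfinite} and \ref{thmsemiinf} hold for $\hat{\tau}_n^t$ in the ring $\hat{R}$.
\end{Proposition}
\textbf{Proof}\;\;
An invertible monomial change of variables gives $R=\hat{R}[x_1^{\pm}]$ in cases (S) and (M).
In case (P) we first exchange $x_N,y_N$ for $x_0=x_N/K$ and $y_0=y_N/(K\lambda)$, and find in the same way that $R=\hat{R}[x_0^{\pm},x_1^{\pm},y_0^{\pm}]$.
The term $\hat{\tau}_n^t$ is a unit of $R$ times $\tau_n^t$, so the theorems hold for it in $R$.
By \eqref{forward} it does not involve the adjoined variables, so they also hold in $\hat{R}$.
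\qed

\begin{Corollary}
In case {\rm (P)}, the functions $\gamma^{-t(t-1)/2}\hat{\tau}_n^t$ satisfy the same quasi-periodicity as $\hat{\tau}_n^t$, and solve \eqref{dtoda} with the coefficient $\gamma$ replaced by $1$.
They belong to $\hat{R}[1/\gamma]$, and those at interior sites are irreducible and pairwise co-prime in this ring.
\end{Corollary}
\textbf{Proof}\;\;
The first assertion follows by substitution. The second holds because no interior term divides $\gamma$.
\qed

\begin{Theorem} \label{thmIV}
Consider the solution of \eqref{dtodaIV} as rational functions of the initial variables $I_n^0,V_n^0$, taking the non-trivial evolution in the periodic case.
Let $D_n^t\in\{I_n^t,V_n^t\}$ and $D_m^s\in\{I_m^s,V_m^s\}$, the prescribed zeros on the boundary being excluded.
Then $D_n^t$ and $D_m^s$ are co-prime whenever $|t-s|\ge 2$ or $|n-m|\ge 3$.
In the periodic case, $n$ and $m$ are taken in one period and the last condition is replaced by $3\le|n-m|\le N-3$.
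\end{Theorem}
\textbf{Proof}\;\;
Take $\Bbbk=\mathbb{C}$.
At $t=0$, \eqref{tauIV} is a monomial change of variables whose inverse is
\[
\hat{\tau}_n^0=\prod_{i=1}^{n-1}(I_i^0V_i^0)^{n-i},\qquad \hat{\tau}_n^1=\hat{\tau}_n^0\prod_{i=1}^nI_i^0,
\]
together with $\hat{K}=\hat{\tau}_N^0$, $\lambda=\prod_{i=1}^NI_i^0$ and $\mu=\prod_{i=1}^NI_i^0V_i^0$ in case (P).
So $\hat{R}$ is the ring of Laurent polynomials in the independent variables $I_n^0,V_n^0$.
By propositions \ref{prop1} and \ref{normalized}, every prime factor of the reduced numerator or denominator of $D_n^t$ is, up to a unit, a term $\hat{\tau}_j^r$ with
\[
(j,r)\in\{n-1,n,n+1\}\times\{t,t+1\}.
\]
Under our hypothesis this block of sites is disjoint from the block of $D_m^s$, where $j$ is read modulo $N$ in the periodic case.
Proposition \ref{normalized} then shows that no prime factor is shared.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
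\section{Concluding remarks and discussions}
We have recovered the Laurent property, the irreducibility and the co-primeness proved in \cite{KMT}, for all three boundary conditions and all system sizes.
Once the Laurent property is known, the argument for irreducibility needs three facts.
One step of the evolution is given by Laurent polynomials in both directions of time; the first iterates are irreducible; and each interior site is the only zero of some solution.
The last fact is a concrete form of singularity confinement, since it exhibits a singularity which appears once and never returns.
One such solution for each site is enough, and generic singularities need not be followed through the evolution.

Many other bilinear equations have a one-soliton solution of the form `constant minus exponential'.
It would be interesting to know for which of their reductions the exponential can still be chosen to take distinct values at distinct sites, since this is what the proof of lemma \ref{nodivide} requires.

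\end{document}
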